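\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,lmodern}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{main}{THEOREM}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\End}{\mathrm{End}}
\title{A short proof of Gr\"uninger's theorem\\ on special Moufang sets of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that a special Moufang set with abelian root groups which satisfies Gr\"uninger's finiteness condition comes from a quadratic Jordan division algebra. The proof works in every characteristic and needs only two of the four original hypotheses.
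\end{abstract}

\section{Introduction}

Moufang sets go back to Tits \cite{T} and describe the groups with a split BN-pair of rank one. We begin with the definitions. Maps act on the right, and scalars are written on the left.

\begin{definition}\rm
Let $X$ be a set with at least three points. Suppose that each $x\in X$ is assigned a group $U_x\leq\mathrm{Sym}X$ which fixes $x$ and is regular on the other points. Then $\big(X,(U_x)_{x\in X}\big)$ is a {\it Moufang set}, with {\it root groups} $U_x$, if $U_x^g=U_{xg}$ whenever $x,y\in X$ and $g\in U_y$.
\end{definition}

\noindent
We use the coordinates of De Medts and Weiss \cite{DW}. Take a non-trivial group $(U,+)$ and a permutation $\tau$ of $X:=U\,\dot\cup\,\{\infty\}$ which swaps $0$ and $\infty$. Let $\alpha_a$ be the translation $x\mapsto x+a$. Translations and automorphisms of $U$ are extended to $X$ by fixing $\infty$. The set $X$ with the groups $U_\infty:=\{\alpha_a\mid a\in U\}$ and $U_a:=U_\infty^{\tau\alpha_a}$, $a\in U$, is denoted by $\mathbb{M}(U,\tau)$. Every Moufang set has this form. For $a\in U^\#:=U\setminus\{0\}$ put
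$$\mu_a:=\alpha_a\,\alpha_{-(a\tau^{-1})}^\tau\,\alpha_{-((-(a\tau^{-1}))\tau)}
\qquad\text{and}\qquad h_a:=\tau\mu_a .$$
The $h_a$ are the {\it Hua maps}, and $H:=\langle\mu_a\mu_b\mid a,b\in U^\#\rangle$ is the {\it Hua subgroup}. Our proof uses only the following basic theorem on Moufang sets.

\begin{theorem}\label{DW}{\rm (\cite[Theorem 3.2]{DW})}
If $\mathbb{M}(U,\tau)$ is a Moufang set, then $h_a\in\mathrm{Aut}(U)$ and $\mathbb{M}(U,\mu_a)=\mathbb{M}(U,\tau)$ for every $a\in U^\#$.
\end{theorem}

\begin{notation}\label{setup}\rm
Throughout, $\mathbb{M}(U,\tau)$ is a Moufang set with $U$ abelian which is {\it special}, that is, $(-a)\tau=-(a\tau)$ for all $a\in U^\#$. As usual, $\tau$ is normalised so that $\tau=\mu_e$ for a fixed $e\in U^\#$; then all Hua maps lie in $H$. We put $h_0:=0$ and $h_{a,b}:=h_{a+b}-h_a-h_b$, and write $\mathscr{H}$ for the map $a\mapsto h_a$. The {\it centroid} $\mathscr{C}$ consists of those $T\in\End_H(U)$ which satisfy $h_{aT}=T^2h_a$ for all $a\in U$.
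\end{notation}

\begin{definition}\label{qj}\rm
Let $K$ be a subfield of $\End_H(U)$. The triple $(U,\mathscr{H},e)$ is a {\it quadratic Jordan division algebra} over $K$ if $K\subseteq\mathscr{C}$, the map $(a,b)\mapsto h_{a,b}$ is $K$-bilinear, $h_a$ is invertible for $a\neq0$, and the identities
\begin{itemize}
\item[\rm (QJ1)] $h_e=\mathrm{id}$,
\item[\rm (QJ2)] $bh_{a,ch_a}=ah_{b,c}h_a$,
\item[\rm (QJ3)] $h_{ah_b}=h_bh_ah_b$
\end{itemize}
hold for all $a,b,c\in U$.
\end{definition}

\noindent
With $cV_{a,b}:=bh_{a,c}$, axiom (QJ2) takes the familiar form $h_aV_{a,b}=V_{b,a}h_a$. Our field $K$ will be infinite, so the three identities automatically persist under scalar extension.

\medskip\noindent
Every quadratic Jordan division algebra yields a special Moufang set with abelian root groups \cite{DW}, and the converse is a well-known conjecture. The difficulty lies in (QJ2) and the biadditivity of $h_{a,b}$, see \cite{DS}. Gr\"uninger \cite[Theorem 1]{G24} proved the converse under a finiteness condition. We prove his result in the following stronger form.

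\begin{main}\label{intro}
Let $\mathbb{M}(U,\tau)$ be as in Notation \ref{setup}, and let $\Bbbk$ be a subfield of $\End_H(U)$ such that
\begin{itemize}
\item[\rm (i)] $\dim_\Bbbk U<\infty$ and
\item[\rm (ii)] $K:=\Bbbk\cap\mathscr{C}$ is infinite.
\end{itemize}
Then $K$ is a field, and $(U,\mathscr{H},e)$ is a quadratic Jordan division algebra over $K$.
\end{main}

\noindent
The statement in \cite{G24} has two further hypotheses, which matter only in characteristic $2$: that the elements $eh_a$ generate $U$ over $\End_H(U)$, and that $\lambda$ and $\lambda-1$ lie in $K\setminus\{0\}$ for some $\lambda$. We need neither. In characteristic different from $2$, condition (ii) holds as soon as $U$ is infinite and (i) holds (Corollary \ref{odd}).

\medskip\noindent
The proof in \cite{G24} passes to an ultrapower of the Moufang set, constructs a valuation, and expands $(e-ta)^{-1}$ as a convergent geometric series. Estimates for its terms give $h_{\lambda a,b}=\lambda h_{a,b}$, and a criterion from earlier work of the same author then supplies the Jordan axioms. We keep two ideas of that proof: to study inverses along a line to first order, and to rescale by the centroid. The new observation is that $h_{a+tb}$ is a rational function of $t$, by Cramer's rule. One differentiation then gives a formula from which homogeneity, biadditivity and (QJ2) can all be read off. Thus we need no ultrapower, topology or series, and no auxiliary criterion.

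Recovering a Jordan structure by differentiating the inversion is a classical idea, see Springer \cite{Sp} and McCrimmon \cite{Mc}. In those works, however, rationality is an axiom.

\section{Identities for Hua maps}

The identities in this section are known from De Medts and Segev \cite[Section 5]{DS}; in particular, Lemma \ref{key} is a reformulation of \cite[Lemma 5.7(2)]{DS}. We derive them from Theorem \ref{DW} to keep the paper self-contained.

\begin{lemma}\label{basic}
We have $h_e=\tau^2=\mathrm{id}$. For $a\in U^\#$ we have $h_{-a}=h_a$, $\tau h_a=h_a^{-1}\tau$ and
\begin{equation}\label{hua}
h_a=\tau\alpha_a\tau\alpha_{-a\tau}\tau\alpha_a .
\end{equation}
\end{lemma}

\begin{proof}
As the Moufang set is special, $\nu:x\mapsto-x$ commutes with $\tau$, and $\mu_a=\alpha_a\alpha^\tau_{-a\tau^{-1}}\alpha_a$. Hence $\mu_a^{-1}=\mu_{-a}=\mu_a^\nu$. But $\nu$ also commutes with the additive map $h_a$, and so with $\mu_a=\tau^{-1}h_a$. Therefore $\mu_a^{-1}=\mu_{-a}=\mu_a$. All assertions follow, since $\tau=\mu_e$ and $h_a=\tau\mu_a$.
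\end{proof}

\begin{lemma}\label{fund}
If $g\in\mathrm{Aut}(U)$ satisfies $\tau g=g^{-1}\tau$, then $h_{ag}=gh_ag$ for all $a\in U$. In particular, {\rm (QJ3)} holds.
\end{lemma}

\begin{proof}
We may assume $a\neq0$. Multiply \eqref{hua} by $g$ on the right and move $g$ to the left, using $\tau g^{\pm1}=g^{\mp1}\tau$ and $\alpha_xg^{\pm1}=g^{\pm1}\alpha_{xg^{\pm1}}$. This gives
$$h_ag=g^{-1}\tau\alpha_{ag}\tau\alpha_{-ag\tau}\tau\alpha_{ag}=g^{-1}h_{ag}.$$
By Lemma \ref{basic} we may take $g=h_b$ for $b\neq0$. For $b=0$, (QJ3) is trivial.
\end{proof}

\noindent
For $a\in U^\#$ put $a^{-1}:=-a\tau$. Then $(a^{-1})^{-1}=a$ and $(-a)^{-1}=-a^{-1}$.

\begin{lemma}\label{key}
For distinct $x,y\in U$ we have
$$(x-y)^{-1}(h_x-h_y)=x+y.$$
\end{lemma}

\begin{proof}
Both sides are symmetric in $x$ and $y$, so let $x\neq0$. Since $(x-y)^{-1}\tau\alpha_x=y$, equation \eqref{hua} gives $(x-y)^{-1}h_x=y\tau\alpha_{-x\tau}\tau\alpha_x$. If $y=0$, this equals $x$, as required. Otherwise we obtain
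$$(x-y)^{-1}h_x=x+(y\tau-x\tau)\tau\quad\text{and likewise}\quad(y-x)^{-1}h_y=y+(x\tau-y\tau)\tau.$$
The sum of these two equations is the assertion.
\end{proof}

\noindent
In particular $a^{-1}h_a=a$ for $a\neq0$. So $h_a=h_ah_{a^{-1}}h_a$ by (QJ3), that is, $h_{a^{-1}}=h_a^{-1}$.

\section{The finite-dimensional case}

Until the end of the proof of Theorem \ref{main}, let $\Bbbk$ and $K$ satisfy (i) and (ii). All Hua maps are $\Bbbk$-linear. The set $K$ contains $0$ and $\pm1$, and by the definition of $\mathscr{C}$ its non-zero elements form a multiplicative group.

\begin{definition}\rm
Let $f$ be a function from a subset of $K$ to a finite-dimensional $\Bbbk$-vector space. We call $f$ {\it regular} if there is a cofinite subset $S\subseteq K$ with $0\in S$ on which $f$ is defined and its coordinates are given by elements of $\Bbbk(t)$ without poles in $S$.
\end{definition}

\noindent
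Since $K$ is infinite, these rational functions are determined by $f$. So the formal derivative $f'(0)$ is well defined. Sums and products of regular matrix functions are regular, and the product rule holds. By Cramer's rule, if $A(t)$ is a regular square matrix with $A(0)$ invertible, then $A(t)^{-1}$ is regular.

\begin{prop}\label{derivative}
For all $a,b\in U$ the function $K\to\End_\Bbbk(U):t\mapsto h_{a+tb}$ is regular. Its derivative $D(a,b)$ at $0$ satisfies
\begin{equation}\label{D}
c^{-1}D(a,b)=bh_c^{-1}h_{a,c}\qquad\text{for all }c\in U^\#.
\end{equation}
\end{prop}

\begin{proof}
For $c\in U^\#$ put $u_c(t):=(c-tb)^{-1}$. This is defined for all $t\in K$ except at most one non-zero value. Lemma \ref{key}, applied to the pairs $(c,tb)$ and $(a+c,a+tb)$, gives
\begin{align}
u_c(t)\,(h_c-t^2h_b)&=c+tb,\label{first}\\
u_c(t)\,(h_{a+c}-h_{a+tb})&=2a+c+tb.\label{second}
\end{align}
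As $h_c$ is invertible, \eqref{first} shows that $u_c$ is regular with $u_c'(0)=bh_c^{-1}$. By \eqref{second}, $u_c(t)h_{a+tb}$ is then regular as well.

Choose $c_1,\ldots,c_n$ such that $c_1^{-1},\ldots,c_n^{-1}$ is a $\Bbbk$-basis of $U$. With respect to this basis, let $A(t)$ be the matrix with rows $u_{c_1}(t),\ldots,u_{c_n}(t)$. Both $A(t)$ and $A(t)h_{a+tb}$ are regular, and $A(0)$ is the identity matrix. Hence $h_{a+tb}$ is regular. We may therefore differentiate \eqref{second} at $0$, for any $c\in U^\#$, and find
$$bh_c^{-1}(h_{a+c}-h_a)-c^{-1}D(a,b)=b.$$
Since $b=bh_c^{-1}h_c$, this is \eqref{D}.
\end{proof}

\noindent
We can now deduce Theorem \ref{intro}.

\begin{theorem}\label{main}
The set $K$ is a subfield of $\Bbbk$, and $(U,\mathscr{H},e)$ is a quadratic Jordan division algebra over $K$.
\end{theorem}

\begin{proof}
Let $0\neq s\in K$. From $h_{sa+tsb}=s^2h_{a+tb}$ we get $D(sa,sb)=s^2D(a,b)$. By \eqref{D}, this says
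$$s\cdot bh_c^{-1}h_{sa,c}=s^2\cdot bh_c^{-1}h_{a,c}\qquad\text{for all }a,b\in U,\ c\in U^\#.$$
As $bh_c^{-1}$ runs through $U$, we conclude that $h_{sa,c}=s\,h_{a,c}$. This also holds if $s=0$ or $c=0$. Consequently
\begin{equation}\label{quad}
h_{a+tb}=h_a+t\,h_{a,b}+t^2h_b\qquad\text{for all }a,b\in U,\ t\in K.
\end{equation}
Take $b=a$ in \eqref{quad}. The value $t=-1$ gives $h_{a,a}=2h_a$, and then $h_{(1+t)a}=(1+t)^2h_a$ for all $t\in K$. Thus $1+K\subseteq K$, and $K$ is a field.

\medskip\noindent
By \eqref{quad} we have $D(a,b)=h_{a,b}$, so \eqref{D} becomes
\begin{equation}\label{final}
c^{-1}h_{a,b}=bh_c^{-1}h_{a,c}\qquad\text{for all }a,b\in U,\ c\in U^\#.
\end{equation}
The right-hand side is $\Bbbk$-linear in $b$, and $c^{-1}$ is an arbitrary element of $U^\#$. Hence the symmetric map $(a,b)\mapsto h_{a,b}$ is $\Bbbk$-bilinear.

\medskip\noindent
Axiom (QJ2) is trivial for $a=0$. For $a\neq0$ we use \eqref{final} with $(c,b,a^{-1})$ in place of $(a,b,c)$, and then (QJ3):
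$$ah_{b,c}h_a=bh_ah_{c,a^{-1}}h_a=bh_{ch_a,a^{-1}h_a}=bh_{a,ch_a}.$$
The remaining conditions of Definition \ref{qj} hold by Theorem \ref{DW} and Lemmas \ref{basic} and \ref{fund}.
\end{proof}

\noindent
Outside characteristic $2$, the theorem can be stated without the centroid.

\begin{coro}\label{odd}
Suppose that $U$ is infinite and has finite dimension over a subfield $\Bbbk$ of $\End_H(U)$ with $\mathrm{char}\,\Bbbk\neq2$. Then $(U,\mathscr{H},e)$ is a quadratic Jordan division algebra over $\Bbbk$.
\end{coro}

\begin{proof}
The field $\Bbbk$ is infinite, so it suffices to show $\Bbbk\subseteq\mathscr{C}$. Lemma \ref{key} for the pairs $(a+b,b)$ and $(a,0)$ gives $a^{-1}h_{a,b}=2b$ whenever $a\neq0$. Let $\lambda\in\Bbbk^*$ and $x\in U^\#$, and put $a:=x^{-1}$ and $b:=(\lambda x)^{-1}$. Then
$$2a=b^{-1}h_{a,b}=\lambda\cdot a^{-1}h_{a,b}=2\lambda b.$$
Hence $(\lambda x)\tau=\lambda^{-1}(x\tau)$ for all $x\in U^\#$, and Lemma \ref{fund} yields $\lambda\in\mathscr{C}$.
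\end{proof}

\end{document}
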